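\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{goal}{Goal}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\cls}[1]{\text{\normalfont\scshape #1}}
\newcommand{\Dyn}{\cls{Dyn}}
\newcommand{\dDyn}{\Delta\text{-}\cls{Dyn}}
\newcommand{\FO}{\cls{FO}}
\newcommand{\CQ}{\cls{CQ}}
\newcommand{\UCQ}{\cls{UCQ}}
\newcommand{\Prop}{\cls{Prop}}
\newcommand{\QF}{\cls{QF}}
\newcommand{\QFO}{\mathbb{Q}\FO}
\newcommand{\One}{\cls{One}}
\newcommand{\ins}{\cls{ins}}
\newcommand{\del}{\cls{del}}
\newcommand{\prog}{\mathcal{P}}
\newcommand{\calC}{\mathcal{C}}

\title{Dynamic Conjunctive Queries:\\ A Short Proof of the Collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

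\begin{abstract}
Zeume and Schwentick proved that unions add nothing to conjunctive queries as an update language, with or without atomic negation, and that existential and universal update formulas maintain the same queries. This article gives a short proof of these results. It rests on a static fact: after finitely many clauses and a few fixed relations have been added to a schema, every union of conjunctive queries over the original schema becomes a conjunctive query. A dynamic program can maintain these clauses. The proof covers all domain sizes with a single program and needs no distinguished element.

The other collapse results of Zeume and Schwentick follow with little extra work. As a further result, absolute semantics and $\Delta$-semantics are shown to coincide for every quantifier prefix, which they had left open.
\end{abstract}

\section{Introduction}

When a database changes by one tuple, the new answer to a query can often be obtained from the old answer and some auxiliary relations. In the dynamic complexity framework of Patnaik and Immerman \cite{PI97}, these relations are updated by logical formulas. First-order updates yield the class $\Dyn\FO$, and a fragment $\calC$ of first-order logic yields a subclass $\Dyn\calC$.

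Zeume and Schwentick \cite{ZS17} classified the classes that arise from conjunctive queries ($\CQ$), their unions ($\UCQ$), and the variants of both with negated atoms ($\CQ^\neg$ and $\UCQ^\neg$). Their main result \cite[Theorems 3.1 and 3.2]{ZS17} is the collapse
\[
\Dyn\CQ^\neg=\Dyn\UCQ^\neg=\Dyn\exists^*\FO=\Dyn\forall^*\FO,
\qquad \Dyn\CQ=\Dyn\UCQ .
\]

Most of the work in their proof goes into removing unions. They guess a satisfying tuple for \emph{every} disjunct, and check with a precomputed relation that one of these tuples is the intended one. So all disjuncts have to be satisfiable. This is arranged by two padded copies of each relation, built around a distinguished element, and it requires at least two elements. One-element domains get a second program, which maintains all Boolean functions of the input bits. Finally the two programs are merged, in one way for $\CQ$ and in another for $\CQ^\neg$. The latter relies on two more normal form constructions (see \cite[Lemmas 3.5 and 3.7--3.9]{ZS17}).

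\begin{goal}
Prove the collapse by a direct translation of update formulas.
\end{goal}

\paragraph{Contributions.}
We pass to conjunctive normal form and store the clauses. At first sight this does not terminate, since updating a clause calls for longer clauses. However,
\[
R(\vec x)\lor R(\vec y)\ \equiv\ \exists\vec z\,\big((\vec z=\vec x\lor\vec z=\vec y)\land R(\vec z)\big),
\]
and the disjunction on the right is a fixed relation. Hence no relation symbol needs to be repeated in a clause, and finitely many clauses suffice.
\begin{itemize}
\item This observation proves $\Dyn\CQ=\Dyn\UCQ$. Empty relations and small domains play no role in the argument.
\item One more equivalence, which separates the positive literals of a clause from the negative ones, proves $\Dyn\CQ^\neg=\Dyn\UCQ^\neg$. There is no second program, and so nothing has to be merged.
\item A few lines show that Boolean combinations of update formulas add no power, whatever the quantifier prefix. This gives $\Dyn\exists^*\FO=\Dyn\forall^*\FO$. It also translates $\Delta$-semantics into absolute semantics for every prefix, a question left open in \cite[Sections 4 and 6]{ZS17}.
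\end{itemize}
The whole proof of the collapse consists of Lemmas \ref{lem:views}--\ref{lem:bool} and uses no earlier result.

\paragraph{Choice of setting.}
As in \cite{ZS17}, the domain is finite and fixed, and both the initial database and the initialization are arbitrary. Each relation that we add to a relational program is initialized by a first-order formula on the old initial state. Thus first-order definability and permutation invariance of the initialization are preserved, even on unordered domains.

\paragraph{Related work.}
The closest work is \cite{ZS17}; see also \cite{Zeu15}. We know of no different proof of the collapse. It has been applied to information extraction \cite{Tho22}, and existential updates with unary auxiliary relations were recently studied in \cite{BTVZ26}.

Several of our ingredients are known. Storing a subformula in a relation is the \emph{replacement technique} of \cite{ZS15,ZS17}, used for complements by Hesse \cite{Hes03}. Storing the outcome of every possible next modification is the \emph{squirrel technique} of \cite{ZS17}, and Lemma \ref{lem:bool} is a streamlined and more general use of it. Precomputed disjunctions of equalities, and padding a relation by extra arguments, also occur in \cite{ZS17}. The equivalence displayed above is the existential form of a classical device for merging two occurrences of a subformula \cite{SM73,FR79}. We split clauses as in the usual reduction of satisfiability to its three-literal case \cite{Kar72}. Our contribution to the removal of unions is to combine these devices into a finite set of relations that is closed under updates.

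\paragraph{Outline.}
Section \ref{sec:setting} fixes the setting, and Section \ref{sec:collapse} proves the collapse. The rest is not needed for the main result. It recovers the remaining parts of the classification in \cite{ZS17}: the separations (Section \ref{sec:sep}), the results on $\Delta$-semantics (Section \ref{sec:delta}), and the characterization of first-order logic (Section \ref{sec:fo}).

\section{Dynamic setting}\label{sec:setting}

We use the framework of \cite{ZS17}. Domains are finite and nonempty. A schema $\tau$ consists of finitely many input and auxiliary relation symbols, where arity $0$ is allowed. A \emph{state} is a $\tau$-structure. A \emph{modification} $\delta(\vec a)$ consists of a type $\delta\in\{\ins_S,\del_S\}$, for an input symbol $S$, and a tuple $\vec a$ to be inserted into or deleted from $S$.

\begin{definition}[Dynamic program]
A \emph{dynamic program} $\prog$ has an update formula $\phi^R_\delta(\vec u;\vec x)$ over $\tau$ for each auxiliary symbol $R$ and each type $\delta$. It also has an auxiliary query symbol $Q$, and an arbitrary mapping that supplies the initial auxiliary relations for each input database. A modification $\delta(\vec a)$ in state $\mathcal S$ changes the input and simultaneously replaces each auxiliary relation $R$ by $\{\vec b\mid \mathcal S\models\phi^R_\delta(\vec a;\vec b)\}$.

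The program \emph{maintains} a query if, for every initial database and every modification sequence, $Q$ holds the answer on the current database. A \emph{$\calC$-program} has all its update formulas in $\calC$, and $\Dyn\calC$ is the class of queries maintained by $\calC$-programs.
\end{definition}

An \emph{extension} of $\prog$ is a program with additional auxiliary symbols, and possibly different update formulas, in which the relations of $\tau$ always have the same content as in $\prog$. In particular it maintains the same query.

The atomic update formula $R(\vec x)$ keeps a relation $R$ constant. We may therefore assume that programs have constant auxiliary relations $=$, $\neq$, $\top$, $\bot$ and $\One$. The first four have their usual meaning, and the $0$-ary relation $\One$ is true exactly if the domain has one element. All five are treated as ordinary symbols of $\tau$, so $x\neq y$ is a positive atom. For tuples, $\vec x=\vec y$ abbreviates $\bigwedge_i x_i=y_i$ and $\vec x\neq\vec y$ abbreviates $\bigvee_i x_i\neq y_i$. Empty conjunctions and disjunctions stand for $\top$ and $\bot$.

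An input symbol $S$ now has negation-free update formulas as well: $S(\vec x)\lor\vec x=\vec u$ for $\ins_S$, then $S(\vec x)\land\vec x\neq\vec u$ for $\del_S$, and $S(\vec x)$ for all other types.

For a formula $\theta(\vec x)$ over $\tau$, let $\theta^\delta(\vec u;\vec x)$ be obtained by substituting $\phi^R_\delta(\vec u;\vec z)$ for each atom $R(\vec z)$. Here $\vec u$ is fresh and bound variables are renamed as needed. By the definition of updates,
\begin{equation}\label{eq:next}
\theta^\delta(\vec a;\vec b)\text{ holds before }\delta(\vec a)
\quad\Longleftrightarrow\quad
\theta(\vec b)\text{ holds after }\delta(\vec a).
\end{equation}

\section{Dynamic conjunctive queries}

We consider the following classes of formulas.
\begin{itemize}
\item $\CQ$ consists of the formulas $\exists\vec y\,\psi$ with $\psi$ a conjunction of atoms, and $\UCQ$ of their disjunctions. The classes $\CQ^\neg$ and $\UCQ^\neg$ allow literals in place of atoms.
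\item $\Prop$ is the class of quantifier-free formulas. In front of the name of another class, $\Prop$ denotes the quantifier-free part of that class.
\item $\QFO$ consists of the prenex formulas with quantifier prefix $\mathbb Q$. We tacitly add dummy quantifiers, so it includes $\Prop$. The classes $\exists^*\FO$ and $\forall^*\FO$ consist of the existential and the universal formulas.
\item $\FO^\wedge$ consists of the prenex formulas whose matrix is a conjunction of atoms.
\end{itemize}
By disjunctive normal form, $\UCQ^\neg$ and $\exists^*\FO$ agree up to logical equivalence, and so do $\UCQ$ and negation-free $\exists^*\FO$.

\subsection{Collapse results}\label{sec:collapse}

The main result consists of the following two theorems of \cite{ZS17}.

\begin{theorem}\label{thm:neg}
$\Dyn\CQ^\neg=\Dyn\UCQ^\neg=\Dyn\exists^*\FO=\Dyn\forall^*\FO$.
\end{theorem}

\begin{theorem}\label{thm:pos}
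$\Dyn\CQ=\Dyn\UCQ$.
\end{theorem}

We also obtain the accompanying normal forms \cite[Theorems 3.3 and 3.4]{ZS17}.\footnote{Item (d) of Theorem 3.4 in the arXiv version reads $\Dyn\UCQ$. Figure 1 and Lemma 3.6 there show that $\Dyn\Prop\UCQ$ is meant.}

\begin{theorem}\label{thm:other}\leavevmode
\begin{enumerate}
\item $\Dyn\FO=\Dyn\FO^\wedge$.
\item $\Dyn\Prop=\Dyn\Prop\UCQ^\neg=\Dyn\Prop\UCQ=\Dyn\Prop\CQ^\neg$.
\end{enumerate}
\end{theorem}

Each proof amounts to choosing the right formulas to store. Fix a program $\prog$ over $\tau$. A \emph{view} is a formula $\theta(\vec x)$ over $\tau$. It comes with a fresh relation symbol $[\theta]$, interpreted in each state by the relation that $\theta$ defines. For a set $V$ of views, a formula \emph{over $V$} may use $\tau$ and the symbols $[\theta]$ with $\theta\in V$. From now on, formulas are \emph{equivalent} ($\equiv$) if they agree in all reachable states of $\prog$.

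\begin{lemma}\label{lem:views}
Let $V$ be a finite set of views. Suppose that, whenever $\theta$ is a member of $V$ or an auxiliary atom, each $\theta^\delta$ is equivalent to a $\calC$-formula over $V$. Then some $\calC$-program extends $\prog$ and stores every $\theta\in V$ in $[\theta]$.
\end{lemma}
\begin{proof}
Initialize the old relations as before, and $[\theta]$ with the value of $\theta$ in the initial state. Use the given $\calC$-formulas as update formulas. By \eqref{eq:next}, if all relations have their intended content before a modification, then they have it afterwards.
\end{proof}

\begin{example}
Let $\phi^R_\delta(u;x)=R(x)\lor R(u)$. This formula becomes an atom if we store the view $R(x)\lor R(y)$. Updating that view calls for $R(x)\lor R(y)\lor R(u)$, which calls for a clause of length four, and so on. If we store the constant view $\sigma(z,x,y)=(z=x\lor z=y)$ instead, then $R$ is updated by the conjunctive query $\exists z\,([\sigma](z,x,u)\land R(z))$.
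\end{example}

In general we store both kinds of views. A \emph{clause} is a nonempty disjunction of literals, and a \emph{signed symbol} is $R$ or $\neg R$ with $R\in\tau$. Let $K$ be the finite set that consists of
\begin{itemize}
\item one clause $L_1(\vec x_1)\lor\dots\lor L_m(\vec x_m)$ without repeated variables, for each nonempty set $\{L_1,\dots,L_m\}$ of signed symbols, and
\item the view $\sigma_k(\vec z,\vec x,\vec y)=(\vec z=\vec x\lor\vec z=\vec y)$ on $k$-tuples, for each arity $k>0$ of $\tau$.
\end{itemize}
Let $K_+$ be the set of negation-free members of $K$. Note that $K_+$ contains an atom $R(\vec x)$ for each $R\in\tau$.

\begin{lemma}\label{lem:static}
Every quantifier-free formula over $\tau$ is equivalent to a $\CQ$ over $K$. If it is negation-free, it is equivalent to a $\CQ$ over $K_+$.
\end{lemma}
\begin{proof}
Pass to conjunctive normal form, which introduces no negation into a negation-free formula. As conjunctive queries are closed under conjunction, it suffices to treat one clause. We use induction on its length.

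If no signed symbol occurs twice, the clause arises from some $\theta\in K$ by substituting variables, so it is equivalent to a $[\theta]$-atom. Otherwise it has the form $L(\vec x)\lor L(\vec y)\lor C$, where $C$ may be absent. If $L$ has arity $0$, drop one of the two copies. If $L$ has arity $k>0$, then for fresh $\vec z$,
\begin{equation}\label{eq:merge}
L(\vec x)\lor L(\vec y)\lor C\ \equiv\ \exists\vec z\,\Big([\sigma_k](\vec z,\vec x,\vec y)\land\big(L(\vec z)\lor C\big)\Big),
\end{equation}
and the induction hypothesis applies to $L(\vec z)\lor C$. For a negation-free clause, only views from $K_+$ are used.
\end{proof}

We can now remove disjunctions from programs.

\begin{lemma}\label{lem:union}\leavevmode
\begin{enumerate}
\item Every $\UCQ$-program has an extension that is a $\CQ$-program.
\item Every $\FO$-program has an extension that is an $\FO^\wedge$-program.
\item Every $\exists^*\FO$-program has an extension that is a $\CQ^\neg$-program.
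\end{enumerate}
\end{lemma}
\begin{proof}
In each case we check the hypothesis of Lemma \ref{lem:views}.

(a) Take $V=K_+$. For $\theta\in V$, the formula $\theta^\delta$ is built from update formulas by $\land$ and $\lor$. So it is equivalent to $\exists\vec y\,\psi$ with $\psi$ quantifier-free and negation-free. Apply Lemma \ref{lem:static} to $\psi$.

(b) Take $V=K$, put $\theta^\delta$ into prenex form, and apply Lemma \ref{lem:static} to its matrix.

(c) A clause with negative literals need not have existential update formulas, so we store it in two halves. Write each clause $C(\vec x)\in K$ as $\pi\lor\neg\nu$, where $\pi$ is a disjunction of atoms and $\nu$ is a conjunction of atoms. With fresh variables $v,w$, let
\begin{align*}
A_C(v,w,\vec x)&\ =\ v\neq w\ \lor\ \pi\ \lor\ (\One\land\neg\nu),\\
B_C(v,w,\vec x)&\ =\ v\neq w\ \land\ \nu .
\end{align*}
Then
\begin{equation}\label{eq:split}
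C(\vec x)\ \equiv\ \exists v\exists w\,\big([A_C](v,w,\vec x)\land\neg[B_C](v,w,\vec x)\big).
\end{equation}
Indeed, with at least two elements, the matrix says $\pi$ for $v=w$ and $\neg\nu$ for $v\neq w$. With one element, $A_C$ says $C$ and $B_C$ is false.

Let $V$ consist of $K_+$ and all $A_C$ and $B_C$. By Lemma \ref{lem:static} and \eqref{eq:split}, every existential formula over $\tau$ is equivalent to a $\CQ^\neg$ over $V$. It remains to see that $\theta^\delta$ is equivalent to an existential formula for each $\theta\in V$. It is built by $\land$ and $\lor$ from update formulas and, in the case of $A_C$, from $\One\land\neg\nu^\delta$. Write $\nu^\delta\equiv\exists\vec y\,\chi$ with $\chi$ quantifier-free. On a one-element domain there is only one choice for $\vec y$, so $\One\land\neg\nu^\delta\equiv\One\land\exists\vec y\,\neg\chi$ is existential too.
\end{proof}

The last lemma deals with quantifiers.

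\begin{lemma}\label{lem:bool}
Let $\mathbb Q$ be a quantifier prefix. If all update formulas of $\prog$ are Boolean combinations of $\QFO$-formulas, then some $\QFO$-program extends $\prog$. In this extension, the old auxiliary relations have quantifier-free update formulas.
\end{lemma}
\begin{proof}
Let $V$ consist of the $\QFO$-formulas from which the combinations are built. Then every $\phi^R_\delta$ with $R\in\tau$ is equivalent to a quantifier-free formula over $V$. For $\theta\in V$, substitute these quantifier-free formulas for the atoms of $\theta$. The result is equivalent to $\theta^\delta$ and still has prefix $\mathbb Q$. Apply Lemma \ref{lem:views}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:neg} and \ref{thm:pos}]
Lemma \ref{lem:union}(a) gives $\Dyn\UCQ\subseteq\Dyn\CQ$, and Lemma \ref{lem:union}(c) gives $\Dyn\UCQ^\neg=\Dyn\exists^*\FO\subseteq\Dyn\CQ^\neg$. The reverse inclusions are trivial. Universal formulas are negations of existential ones and vice versa, so Lemma \ref{lem:bool} gives $\Dyn\exists^*\FO=\Dyn\forall^*\FO$.
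\end{proof}

This completes the proof of the main result.

\begin{proof}[Proof of Theorem \ref{thm:other}]
Part (a) is Lemma \ref{lem:union}(b). For (b) we apply Lemma \ref{lem:views} to a $\Prop$-program, with the views used in \cite{Hes03,ZS17}. Disjunctive normal form gives the first equality. It also gives a $\Prop\UCQ$-program if $V$ consists of the negated atoms $\neg R(\vec x)$.

For $\Prop\CQ^\neg$, fix a conjunctive normal form of $L(\vec x)^\delta$ for each signed symbol $L$ and each type $\delta$. Let $V$ consist of the negations of all clauses in these forms. If $\theta$ is an atom or lies in $V$, it is a conjunction of literals. Hence $\theta^\delta$ is equivalent to a conjunction of instances $C(\vec z)$ of those clauses, and $C(\vec z)\equiv\neg[\neg C](\vec z)$.
\end{proof}

\subsection{Separation results}\label{sec:sep}

The class $\Dyn\QF$ extends $\Dyn\Prop$ by auxiliary functions. They are updated by terms built from variables, function symbols and conditionals $\cls{ite}(\psi,s,t)$ with quantifier-free $\psi$. Such terms may also occur in formulas. It is known that $\Dyn\Prop\CQ\subsetneq\Dyn\Prop$ \cite{ZS15} and $\Dyn\Prop\subsetneq\Dyn\QF$ \cite{GMS12}. The next theorem therefore separates $\Dyn\Prop$ from $\Dyn\CQ$. Its deduction from Theorem \ref{thm:pos} is that of \cite{ZS17} and is included for completeness.

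\begin{theorem}
$\Dyn\QF\subseteq\Dyn\CQ$.
\end{theorem}
\begin{proof}
Store all relations, their complements, and the graphs of all functions. By simultaneous induction, $t=z$, $\psi$ and $\neg\psi$ have $\UCQ$-definitions over these relations, for all terms $t$ and all quantifier-free $\psi$. Variables and Boolean connectives are immediate, and the other steps are
\begin{align*}
f(\vec t\,)=z&\ \equiv\ \exists\vec y\,(\vec t=\vec y\land f(\vec y)=z),\\
L(\vec t\,)&\ \equiv\ \exists\vec y\,(\vec t=\vec y\land L(\vec y))\quad\text{for a signed symbol }L,\\
\cls{ite}(\psi,s,t)=z&\ \equiv\ (\psi\land s=z)\lor(\neg\psi\land t=z).
\end{align*}
So every stored relation has $\UCQ$ update formulas, and Theorem \ref{thm:pos} applies.
\end{proof}

\section{$\Delta$-semantics}\label{sec:delta}

The semantics used so far is called \emph{absolute}. A \emph{$\Delta$-program} instead has two formulas $\phi^{R^+}_\delta$ and $\phi^{R^-}_\delta$ for each auxiliary $R$ and each $\delta$. In every reachable state they define disjoint sets $R^+$ and $R^-$, and $R$ is replaced by $(R\cup R^+)\setminus R^-$.\footnote{In \cite{ZS17} the conjunction of the two formulas is required to be unsatisfiable. For negation-free classes this cannot refer to all structures, since both formulas hold in a one-element structure whose relations are all full. For classes with negated atoms the reading does not matter, as one can add the conjuncts $\neg R(\vec x)$ and $R(\vec x)$, respectively.} Constant relations use $\bot$ for both formulas. The resulting classes are written $\dDyn\calC$.

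Parts (b)--(d) of the following theorem, and the inclusion $\supseteq$ in (a), are from \cite{ZS17}. The inclusion $\subseteq$ in (a) was left open there.

\begin{theorem}\label{thm:delta}\leavevmode
\begin{enumerate}
\item $\dDyn\QFO=\Dyn\QFO$ for every quantifier prefix $\mathbb Q$.
\item $\dDyn\calC=\Dyn\CQ^\neg$ if $\calC$ is one of $\CQ$, $\UCQ$, $\CQ^\neg$, $\UCQ^\neg$, $\exists^*\FO$, $\forall^*\FO$.
\item $\dDyn\FO^\wedge=\dDyn\FO=\Dyn\FO$.
\item $\dDyn\Prop\UCQ=\dDyn\Prop=\Dyn\Prop$, and\\ $\dDyn\Prop\CQ=\dDyn\Prop\CQ^\neg$.
\end{enumerate}
\end{theorem}

The alternating copies and the exchange of formulas in the proof are taken from \cite[Lemmas 4.6 and 4.5]{ZS17}. We arrange the copies so that they introduce no disjunction. Then unions do not have to be removed a second time.

\begin{proof}
(a) A $\Delta$-program is an ordinary program with the update formulas $(R(\vec x)\lor\phi^{R^+}_\delta)\land\neg\phi^{R^-}_\delta$. So the inclusion $\subseteq$ is a special case of Lemma \ref{lem:bool}.

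Conversely, take a $\QFO$-program. The construction of Lemma \ref{lem:bool}, with the update formulas themselves as views, adds relations $Y^\delta$ that store $\phi^Q_\delta(\vec u;\vec x)$. Add their complements $N^\delta$, with the negated update formulas, and apply Lemma \ref{lem:bool} again. Call the resulting $\QFO$-program $\prog$.

The $\Delta$-program has two bits $F_0,F_1$, two copies $R_0,R_1$ of each auxiliary relation $R$ of $\prog$, and a query symbol $P$. After $t$ modifications, $F_i$ shall be true exactly for $i=t\bmod 2$. For this $i$, the copy $R_i$ shall equal $R$, and $R_{1-i}$ shall be empty. Moreover $P$ shall equal $Q$. We initialize accordingly. Let $\phi^R_{\delta,i}$ be $\phi^R_\delta$ with all auxiliary symbols replaced by their $i$-th copies. The formulas for type $\delta$ are:
\[
\begin{array}{c|c|c}
 & \text{inserted} & \text{removed}\\ \hline
F_i & F_{1-i} & F_i\\
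R_i & F_{1-i}\land\phi^R_{\delta,1-i}(\vec u;\vec x) & F_i\\
P & \neg N^\delta_0(\vec u,\vec x)\land\neg N^\delta_1(\vec u,\vec x)
  & \neg Y^\delta_0(\vec u,\vec x)\land\neg Y^\delta_1(\vec u,\vec x)
\end{array}
\]
The first row swaps the bits. The second fills the empty copy with the new content of $R$ and clears the other copy. The third inserts the new answer into $P$ and removes its complement. Thus the inserted and removed sets are disjoint, and the invariant is preserved. All formulas lie in $\QFO$ once $F_{1-i}$ is moved into the matrix.

(b)--(d) First, negated atoms can be removed from any $\Delta$-program. Store the complement of each relation, and update it by the two formulas of that relation in exchanged roles. This is correct by disjointness. It also covers the input relations, whose changes are described by $\vec x=\vec u$ and $\bot$. Then replace every negated atom by an atom for the complement. Together with (a) for the empty prefix, this gives (d).

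Second, we may apply Lemma \ref{lem:union} to $\prog$ before forming the copies. Every matrix in the table is then a conjunction of literals. After removing negated atoms, we obtain $\Dyn\exists^*\FO\subseteq\dDyn\CQ$ and $\Dyn\FO\subseteq\dDyn\FO^\wedge$. With (a) and Theorem \ref{thm:neg}, this gives (b) and (c).
\end{proof}

\section{A dynamic characterization of first-order logic}\label{sec:fo}

Lemma \ref{lem:bool} also yields the characterization in \cite[Theorem 5.1]{ZS17}. In this section the input schema is nonempty, $=$, $\neq$, $\top$ and $\bot$ are logical symbols, and $\One$ is omitted. Lemmas \ref{lem:views} and \ref{lem:bool} are unaffected by this.

A program is \emph{non-recursive} if its symbols can be given ranks, zero for input symbols and positive for auxiliary symbols, such that the update formulas of an auxiliary symbol use only symbols of smaller rank. Ranks can always be taken to be integers.

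\begin{theorem}
Let $\mathbb Q$ be the single quantifier $\exists$ or $\forall$. For every query the following are equivalent:
\begin{enumerate}
\item It is first-order definable.
\item It is maintained by a non-recursive $\QFO$-program.
\item It is maintained by a non-recursive $\FO$-program.
\end{enumerate}
In particular, by Theorem \ref{thm:neg}, all first-order queries are in $\Dyn\CQ^\neg$.
\end{theorem}
\begin{proof}
(a)$\Rightarrow$(b). The construction of Lemma \ref{lem:bool} preserves non-recursiveness. Indeed, start from integer ranks and give $[\theta]$ the rank $r+\frac12$, where $r$ is the largest rank in $\theta$ (or $0$ if there is none). The new update formulas of an old auxiliary symbol still use only smaller ranks. Hence those of $[\theta]$ use only ranks at most $r$.

We show by induction on a prenex formula $\theta$ that it is maintained by a non-recursive $\QFO$-program in which all $\phi^Q_\delta$ are quantifier-free. If $\theta$ is quantifier-free, take $\phi^Q_\delta=\theta^\delta$. To pass from $\theta$ to $\exists x\,\theta$ or $\forall x\,\theta$, add a new query symbol, correctly initialized, with update formulas $\exists x\,\phi^Q_\delta$ or $\forall x\,\phi^Q_\delta$. These are $\QFO$-formulas or negations of such, so Lemma \ref{lem:bool} completes the step.

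(b)$\Rightarrow$(c) is trivial.

(c)$\Rightarrow$(a). We argue as in \cite{ZS17}. Passing from $\theta$ to $\theta^\delta$ lowers the largest rank in $\theta$ if it is positive, and keeps it at zero otherwise. Let $Q$ have rank $m$. Apply this operation $m$ times to $Q(\vec x)$ and identify the $m$ parameter tuples. This gives a formula $\psi_\delta(\vec u;\vec x)$ over the input schema. By \eqref{eq:next}, it defines the answer after $m$ repetitions of $\delta(\vec u)$. Inserting a present tuple or deleting an absent one leaves the database unchanged. So, for any input symbol $S$, the query is defined by
\[
\exists\vec u\,\big((S(\vec u)\land\psi_{\ins_S}(\vec u;\vec x))\lor(\neg S(\vec u)\land\psi_{\del_S}(\vec u;\vec x))\big).\qedhere
\]
\end{proof}

\section{Discussion and Future Work}

The removal of unions from dynamic programs comes down to the equivalences \eqref{eq:merge} and \eqref{eq:split}. The views it needs depend only on the schema, and not on the update formulas.

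We have not optimized resources. The set $K$ has exponentially many members in $|\tau|$, and their arities are linear in the sum of the arities in $\tau$. It would be interesting to know whether unions can be removed with an arity bound that depends only on the largest arity in $\tau$. Our arguments do not decide whether the inclusions $\Dyn\CQ\subseteq\Dyn\CQ^\neg\subseteq\Dyn\FO$ are strict.

\end{document}
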